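\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rank}{rank}

\title{On odd-dimensional modular tensor categories of rank below 25}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Czenky and Plavnik on odd-dimensional
modular tensor categories of ranks 13 to 23. All ranks are handled at once and
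by hand. The main step is a formula for the rank: if such a category has an
invertible object of prime order $p$ that centralizes itself, then its rank is
$kp^2+f$, where $k$ is odd and $f$ is a multiple of 8.
\end{abstract}

\maketitle

\section{Introduction}

A modular tensor category (MTC) is \emph{odd-dimensional} if its
Frobenius-Perron dimension is an odd integer. The basic examples are
\emph{pointed}, meaning that every simple object is invertible. At the other
extreme, a category is \emph{perfect} if it has no invertible object besides the
unit. Bruillard and Rowell \cite{BR} proved that an odd-dimensional MTC of rank
at most 11 is pointed, and gave a non-pointed example of rank 25. The ranks in
between are the subject of the following theorem of Czenky and Plavnik
\cite[Theorem 6.3]{CP}. We include the ranks below 13, since our proof covers
them too.

\begin{theorem}\label{thm:main}
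Let $\C$ be an odd-dimensional MTC.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item If $\rank(\C)\le 15$, then $\C$ is pointed.
\item If $\rank(\C)=17$ and $\C$ is neither pointed nor perfect, then $\C$ has
exactly three invertible objects, eight simple objects of dimension $3$ and six
of dimension $5$. Moreover, $\C$ is the $\Z_3$-equivariantization of a
categorification of the Jordan-Larson ring $R_{3,H}$, with $H$ an abelian group
of order $25$.
\item If $\rank(\C)\in\{19,21,23\}$, then $\C$ is pointed or perfect.
\end{enumerate}
\end{theorem}

The wording of (b) needs a comment. In \cite{CP} it is $\C$ itself that is said
to categorify $R_{3,H}$. That ring has rank 27, so the assertion must refer to
the de-equivariantization of $\C$, and this is what the proof in \cite{CP}
identifies. The case does occur: it was detected by Alekseyev, Bruns, Palcoux
and Petrov \cite{ABPP} and realized by Galindo, Plavnik and Rowell \cite{GPR}.
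(For this reason rank 17 does not belong in (c). It is listed there in Section 6
of \cite{CP}, but not in the introduction of \cite{CP}.)

The proof in \cite{CP} takes the six ranks from 13 to 23 one at a time. For each
it runs through the possible numbers of invertible objects and the possible
ranks of the adjoint subcategory, and in rank 17 also through the possible
numbers of fixed objects. The later treatments, by Czenky, Gvozdjak and Plavnik
\cite{CGP} and in \cite{ABPP}, enumerate the possible dimensions by computer.
They also exclude perfect categories of ranks 17 to 23, which is not part of
Theorem \ref{thm:main} and which we do not reprove.

We replace the case analysis with two counts, neither of which has a hypothesis
on the rank. The first shows that a non-trivial perfect odd-dimensional MTC has
rank at least 17. The second concerns a single invertible object $g$ of prime
order $p$. Either $g$ generates a Deligne factor of $\C$, or
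\[
\rank(\C)=kp^2+f,\qquad k \text{ odd and positive},\quad 8\mid f,
\]
where $f$ is the number of simple objects fixed by $g$. The only numbers of this
form below 25 are 9 and 17. For 17 the formula also gives $p=3$ and $f=8$, from
which (b) follows quickly. We need neither the classification in lower rank, nor
the non-self-duality of simple objects, nor any result on nilpotent or solvable
categories.

Several ingredients come from earlier work, although we reprove them. The
congruence modulo 8 between ranks and dimensions, whose analogue for groups goes
back to Burnside, is in \cite[Lemma 5.4, Remark 5.5]{CP}. The use of twists to
show that invertible objects move simple objects is in
\cite[Proposition 5.6]{CP}; see also \cite[Proposition VI.2]{NRW}. The
alternative for $g$ between a Deligne factor and a Tannakian subcategory is used
for another purpose in the introduction of \cite{CP}. Step 2 of our final proof
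is essentially the last subcase of rank 17 in \cite{CP}. Measuring all
dimensions against a common multiple is the Egyptian fraction method of
\cite{BR, ABPP}. Finally, we count fixed objects by the trace argument of
Brauer's permutation lemma, and similar counts are known for $G$-crossed
extensions \cite{BBCW}. What we add is Lemma \ref{lem:perfect} and the
combination of these ideas into the rank formula.

The standard facts we use are stated in Section \ref{sec:prelim}. Sections
\ref{sec:perfect} and \ref{sec:rank} contain the two counts, and Section
\ref{sec:application} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The ground field is algebraically closed of characteristic zero, and our
terminology is that of \cite{EGNO}. From now on $\C$ is an odd-dimensional MTC,
with braiding $\sigma$. We write $\OO(\C)$ for its set of isomorphism classes of
simple objects and put $d_X=\FPdim(X)$.

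\subsection{Dimensions}

Each $d_X$ is an integer \cite[Corollary 3.11]{GN}. Hence $\C$ has a spherical
structure whose dimensions are the $d_X$ \cite[Propositions 8.23, 8.24]{ENO1}.
Theorem \ref{thm:main} depends only on the underlying braided category, so we
use this structure, with twist $\theta$ and invertible $S$-matrix $S=(s_{X,Y})$.
By \cite[Theorem 2.11]{ENO2},
\begin{equation}\label{eq:divides}
d_X^2 \ \text{ divides }\ \dim(\C)\qquad\text{for all } X\in\OO(\C).
\end{equation}
So every $d_X$ is odd. As odd squares are $1$ modulo $8$,
\begin{equation}\label{eq:mod8}
\sum_{X\in T}d_X^2\equiv |T| \pmod 8\qquad\text{for every subset } T\subseteq\OO(\C).
\end{equation}

\subsection{The grading by an invertible object}\label{sec:grading}

Let $g$ be an invertible object of prime order $p$, and let $\C\langle g\rangle$
be the fusion subcategory it generates. For simple $X$ the object $g\otimes X$
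is simple, so $\sigma_{X,g}\sigma_{g,X}$ is a scalar $\chi(X)$. The definitions
of $S$ and $\theta$ give
\begin{equation}\label{eq:twist}
s_{g,X}=\chi(X)\,d_X,\qquad \theta_{g\otimes X}=\chi(X)\,\theta_g\theta_X .
\end{equation}
For each simple $Z$, the map $X\mapsto s_{X,Z}/d_Z$ is a character of the
Grothendieck ring \cite[Proposition 8.13.11]{EGNO}. Therefore
\begin{equation}\label{eq:S}
s_{g\otimes X,Z}=\chi(Z)\,s_{X,Z}\qquad\text{for all } X,Z\in\OO(\C).
\end{equation}

By the hexagon axioms, $\chi(X)^p=1$, and $\chi(Z)=\chi(X)\chi(Y)$ whenever $Z$
is a summand of $X\otimes Y$. Fix a primitive $p$-th root of unity $\zeta$. We
get a grading $\C=\bigoplus_{i\in\Z_p}\C_i$, in which $\C_i$ is spanned by the
simple objects with $\chi(X)=\zeta^i$. It is faithful, since $p$ is prime and
$\chi$ is non-trivial by modularity. The components of a faithful grading have
equal dimension \cite[Proposition 8.20]{ENO1}, so
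\begin{equation}\label{eq:components}
\sum_{X\in\OO(\C_i)}d_X^2=\frac{\dim(\C)}{p}\qquad\text{for all } i\in\Z_p .
\end{equation}
In particular $p$ is odd.

\subsection{Factorization and de-equivariantization}\label{sec:dichotomy}

If $\chi(g)\ne1$, then the $S$-matrix $(\chi(g)^{ab})_{a,b\in\Z_p}$ of
$\C\langle g\rangle$ is invertible. A modular subcategory of an MTC is a Deligne
factor \cite[Theorem 4.2]{Mu}, so $\C\simeq\C\langle g\rangle\boxtimes\mathcal B$
for some MTC $\mathcal B$.

If $\chi(g)=1$, then $\C\langle g\rangle$ is symmetric of odd dimension, hence
equivalent to $\Rep(\Z_p)$ \cite[Corollary 2.50]{DGNO}. The
de-equivariantization $\C_{\Z_p}$ is then a fusion category whose
$\Z_p$-equivariantization is $\C$ \cite[Section 8.23]{EGNO}. It is the category
of modules over the algebra $\bigoplus_a g^a$. The free module functor
$F\colon\C\to\C_{\Z_p}$ is a tensor functor preserving Frobenius-Perron
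dimensions, every simple module is a summand of some $F(X)$, and
\begin{equation}\label{eq:hom}
\Hom(F(X),F(X'))\cong\bigoplus_{a\in\Z_p}\Hom(X,g^a\otimes X').
\end{equation}

For a group $H$ of order 25, the fusion ring $R_{3,H}$ of
\cite[Definition 1.3]{JL} has basis $H\sqcup\{Z_1,Z_2\}$. It contains the group
ring of $H$, and its other rules are
\begin{equation}\label{eq:ring}
Z_1^*=Z_2,\qquad hZ_i=Z_ih=Z_i,\qquad Z_i^2=5Z_i^*,\qquad Z_iZ_i^*=\sum_{h\in H}h .
\end{equation}

\section{Perfect MTCs}\label{sec:perfect}

\begin{lemma}\label{lem:perfect}
If $\C$ is not pointed, then it has rank at least $17$ or it has exactly nine
invertible objects. In particular $\rank(\C)\ge10$, and $\rank(\C)\ge17$ if $\C$
is also perfect.
\end{lemma}

\begin{proof}
Let $n>1$ be the least common multiple of the dimensions of the simple objects,
and let $T=\{X\in\OO(\C): d_X<n\}$, so that $\one\in T$. By \eqref{eq:divides},
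$n^2$ divides $\dim(\C)$. Each simple object outside $T$ contributes exactly
$n^2$ to $\dim(\C)$, so
\[
\sum_{X\in T}d_X^2=cn^2
\]
for some positive integer $c$. As $n$ is odd, \eqref{eq:mod8} gives
$|T|\equiv c\pmod 8$, and every $X\in T$ has $d_X\le n/3$. Hence $|T|\ge 9c$,
with equality only if $d_X=n/3$ for all $X\in T$.

If $\rank(\C)<17$, these two conditions force $c=1$ and $|T|=9$, so equality
holds. Since $\one\in T$, we get $n=3$, and $T$ is the set of invertible objects.
\end{proof}

\section{A formula for the rank}\label{sec:rank}

Let $g$ be an invertible object of prime order $p$, with the notation of Section
\ref{sec:grading}. Let $r_i$ be the rank of $\C_i$, and let $f$ be the number of
$X\in\OO(\C)$ with $g\otimes X\simeq X$.

\begin{pro}\label{pro:rank}
Suppose that $\chi(g)=1$. Then $g$ fixes no simple object outside $\C_0$, the
number $f$ is a multiple of $8$, and there is an odd positive integer $k$ such
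that
\[
r_1=\dots=r_{p-1}=kp,\qquad r_0=kp+f .
\]
In particular, $\rank(\C)=kp^2+f$.
\end{pro}

\begin{proof}
Let $P$ be the permutation matrix of $X\mapsto g\otimes X$ on $\OO(\C)$, and let
$Q$ be the diagonal matrix with entries $\chi(X)$. Equation \eqref{eq:S} says
that $PS=SQ$. Since $S$ is invertible, $P$ and $Q$ have the same trace:
\[
f=r_0+r_1\zeta+\dots+r_{p-1}\zeta^{p-1}.
\]
The minimal polynomial of $\zeta$ over $\mathbb Q$ is $1+x+\dots+x^{p-1}$, so
$r_0-f=r_1=\dots=r_{p-1}$. By \eqref{eq:mod8} and \eqref{eq:components}, every
$r_i$ is congruent to $\dim(\C)/p$ modulo $8$. Thus $r_1$ is odd and $8$ divides
$f=r_0-r_1$.

It remains to see that $g$ acts freely outside $\C_0$ and that $p$ divides
$r_1$. As $\chi(g)=1$, equation \eqref{eq:twist} gives $\theta_{g^a}=\theta_g^a$
for all $a$. Hence $\theta_g^p=1$ and $\theta_g=\theta_{g^*}=\theta_g^{-1}$, so
$\theta_g=1$ because $p$ is odd. Now \eqref{eq:twist} reads
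$\theta_{g\otimes X}=\zeta^i\theta_X$ for $X\in\OO(\C_i)$. Since $g\in\C_0$, it
permutes $\OO(\C_i)$, and for $i\neq0$ it therefore does so without fixed points.
All its orbits there have size $p$, so $p$ divides $r_1$.
\end{proof}

\section{Application: ranks below 25}\label{sec:application}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\C$ be non-pointed of rank less than 25. If $\C$ is perfect, then its rank
is at least 17 by Lemma \ref{lem:perfect}, as the theorem requires. Otherwise
choose an invertible object $g$ of prime order $p$. We must show that $\C$ has
rank 17 and is as described in (b).

\medskip
\noindent\textbf{Step 1: the rank.}
If $\chi(g)\ne1$, then $\C\simeq\C\langle g\rangle\boxtimes\mathcal B$, where
$\mathcal B$ is an odd-dimensional MTC of rank at most 8. By Lemma
\ref{lem:perfect}, $\mathcal B$ is pointed, and then so is $\C$, a contradiction.
Hence $\chi(g)=1$, and Proposition \ref{pro:rank} together with Lemma
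\ref{lem:perfect} gives
\[
10\le kp^2+f<25,\qquad k,p \text{ odd},\quad 8\mid f.
\]
The only solution is $p=3$, $k=1$, $f=8$. So $\rank(\C)=17$, which proves (a)
and (c).

\medskip
\noindent\textbf{Step 2: the dimensions.}
By Proposition \ref{pro:rank}, $r_0=11$ and $r_1=r_2=3$. The simple objects of
$\C_0$ are thus $\one,g,g^2$ and the eight fixed objects $X_1,\dots,X_8$. Those
of $\C_1$ are $Y$, $g\otimes Y$, $g^2\otimes Y$, of a common dimension $d$, and
those of $\C_2$ are their duals. The object $X_j\otimes Y$ lies in $\C_1$ and is
fixed by $g$, so
\[
X_j\otimes Y\simeq m_j\,\bigl(Y\oplus (g\otimes Y)\oplus (g^2\otimes Y)\bigr)
\]
for some positive integer $m_j$, and $d_{X_j}=3m_j$. By \eqref{eq:components},
$\dim(\C)=9d^2$ and $3d^2=3+9\sum_j m_j^2$, that is,
\[
d^2=1+3(m_1^2+\dots+m_8^2).
\]
Let $m=\max_j m_j$. By \eqref{eq:divides}, $m$ divides $d$. The quotient $d/m$
is odd, and the last equation shows that it is greater than 1 and prime to 3.
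Hence $25m^2\le d^2\le 1+24m^2$, which forces $m=1$ and $d=5$. This gives the
dimensions listed in (b).

\medskip
\noindent\textbf{Step 3: the de-equivariantization.}
We read off the simple objects of $\C_{\Z_3}$ from \eqref{eq:hom}. Objects in
different $g$-orbits have images with no common summand. Each of the three free
orbits gives one simple object, namely $\one$, $Z_1=F(Y)$ and
$Z_2=F(Y^*)\simeq Z_1^*$. Each $F(X_j)$ has a 3-dimensional endomorphism algebra,
so it is a sum of three non-isomorphic simple objects. These are invertible
because $d_{X_j}=3$. The simple objects of $\C_{\Z_3}$ are therefore $Z_1$ and
$Z_2$, of dimension 5, and a group $H$ of $1+8\cdot3=25$ invertible objects. A
group of order 25 is abelian.

The functor $F$ sends $\C_0$ to sums of invertible objects, and $\C_i$ to
multiples of $Z_i$ for $i=1,2$. Comparing dimensions gives
$Z_i\otimes Z_i\simeq5Z_i^*$ and shows that $Z_i\otimes Z_i^*$ is a sum of 25
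invertible objects. The multiplicity of $h\in H$ in this sum is
$\dim\Hom(h\otimes Z_i,Z_i)\le1$. So each $h$ occurs exactly once and
$h\otimes Z_i\simeq Z_i$, and taking duals gives $Z_i\otimes h\simeq Z_i$. These
are the rules \eqref{eq:ring}, so $\C_{\Z_3}$ categorifies $R_{3,H}$.
\end{proof}

\begin{remark}
The argument of Step 1 is not confined to ranks below 25. If $\chi(g)=1$, then
$\rank(\C)\ge9k$ and $\rank(\C)\equiv k\pmod 8$, so the rank cannot be 29, 31,
37, 39, 47 or 55. If $\chi(g)\ne1$ and the rank is one of these numbers, then
$\mathcal B$ has rank at most 13 and $\C$ is pointed. An odd-dimensional MTC of
any of these six ranks is therefore pointed or perfect, which recovers part of
\cite[Theorem 1.1]{CGP}.
\end{remark}

\end{document}
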